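\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\K}{\mathbb{K}}
\newcommand{\KP}{\mathsf{KP}}
\newcommand{\B}{\mathsf{B}}
\newcommand{\Th}{\mathsf{T}}
\newcommand{\Ind}{\text{\rm -Ind}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\sk}{\mathsf{k}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\lv}{\mathrm{lv}}
\newcommand{\Veb}{\mathrm{Veb}}
\newcommand{\rfl}{\mathrm{rfl}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\Num}{\mathrm{Num}}
\newcommand{\ns}{\mathbin{\#}}
\newcommand{\Case}[1]{\par\smallskip\noindent\textbf{#1}}

\title{Exact ordinal bounds for first-order reflection\\ with restricted foundation}
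\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We compute the proof-theoretic ordinal of $\Pi_N$-reflection ($N\geq3$) with $\in$-induction restricted to any level of the L\'evy hierarchy. For $\Pi_m$-induction, and also for $\Sigma_{m-1}$-induction, it is $\psi_\Omega(\omega_n(\K+1))$ with $n=\max\{1,m-N+2\}$. We also determine the effect of each level of induction on the natural numbers. Upper and lower bounds are proved for a new computable notation system, without large cardinals.
\end{abstract}

\section{Introduction}

A transitive set $P$ is \emph{$\Pi_N$-reflecting} if each $\Pi_N$-formula with parameters that holds in $P$ also holds in a transitive element of $P$ containing the parameters. The theory $\KP\Pi_N$ asserts this of the universe, on top of Kripke--Platek set theory with infinity, $\KP\omega$.

Rathjen \cite{Rathjen94} analysed $\KP\Pi_3$. Arbitrary $N$ was treated by Pohlers and Stegert \cite{PS} and by Arai \cite{PTPiN,Arai}. The main theorem of \cite{Arai} says that a provable $\Sigma_1$-sentence on $L_{\omega_1^{CK}}$ holds at level $\psi_\Omega(\omega_n(\K+1))$ for \emph{some} $n$. The supremum of these bounds is optimal by \cite{AraiWF}, but $n$ is not determined in terms of the axioms used. Later analyses reach much stronger theories, again with the full foundation schema; see \cite{Lectures}. For $\KP\omega$ the dependence of the ordinal on foundation was found by Rathjen \cite{Rathjen92}, and fragments of bar induction are classified in \cite{PL}. We know of no such result for $\Pi_N$-reflection with $N\geq 3$. This paper supplies it for all $N\geq3$ and all levels of foundation.

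The case $N=4$ shows the idea. The $\Pi_4$-reflecting ordinal $\K$ is first replaced by $\pi=\psi_\K(a)$. This is $\Pi_3$-reflecting on the ordinals that reflect as much as $\psi_\K(c)$, whenever $c+\K\leq a$. Next $\pi$ is replaced by $\psi_\pi(b)$. This is $\Pi_2$-reflecting on the ordinals that reflect as much as both $\psi_\K(c)$ and $\psi_\pi(d)$, whenever $c+\K\leq a$ and $d+\pi\leq b$. A Mahlo class is thus named by a finite set of terms, instead of a sequence of ordinals below $\varepsilon_{\K+2}$ as in \cite{Arai}. Only the first step is sensitive to the amount of foundation: all later steps together raise the arguments of $\psi$ by less than $\K$.

\medskip
We now state the results. The classes $\Sigma_k,\Pi_k$ consist of prenex formulas with a $\Delta_0$ matrix. Let $\B$ consist of Extensionality, Pair, Union, Infinity, $\Delta_0$-Separation, and the axiom that every nonempty set has an $\in$-minimal element. Let $\KP\Pi_N^-$ be $\B$ together with the schema
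\[
A(\vec u)\to\exists z\,(z\text{ is transitive}\land\vec u\in z\land A^z(\vec u))\qquad(A\in\Pi_N).
\]
It proves $\Delta_0$-Collection. For a class $\Phi$ of formulas, $\Phi\Ind$ is the schema
\[
\forall x(\forall y\in x\,A(y)\to A(x))\to\forall x\,A(x)\qquad(A\in\Phi),
\]
and $\Phi\Ind_\omega$ is induction on the natural numbers for $\Phi$. Parameters are allowed. Adding $\in$-induction for all formulas to $\KP\Pi_N^-$ gives $\KP\Pi_N$.

Fix a finite conjunction $ad$ of axioms of $\B$ and instances of $\Delta_0$-Collection which axiomatizes $\KP\omega$ modulo the foundation schema, cf.\ \cite{RA}. It is $\Pi_3$. Let $Ad(z)$ say that $z$ is a transitive model of $ad$. For a $\Sigma_1$-sentence $\theta$, the sentence $\theta^\Omega:\equiv\forall z(Ad(z)\to\theta^z)$ expresses that $\theta$ holds in $L_{\omega_1^{CK}}$. As in \cite{Arai}, the ordinal of a theory $\Th$ is
\[
|\Th|:=\min\{\alpha:\forall\theta\in\Sigma_1(\Th\vdash\theta^\Omega\Rightarrow L_\alpha\models\theta)\}.
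\]
The terms below belong to the system $OT$ of Section~\ref{sec:OT} and stand for their order types. We put $\omega_0(a)=a$ and $\omega_{n+1}(a)=\omega^{\omega_n(a)}$.

\begin{theorem}\label{thm:main}
Let $N\geq3$, $m\geq1$ and $n=\max\{1,m-N+2\}$. Then
\[
|\KP\Pi_N^-+\Pi_m\Ind|=|\KP\Pi_N^-+\Sigma_{m-1}\Ind|=\psi_\Omega(\omega_n(\K+1)).
\]
Both theories prove that each proper initial segment of this ordinal in $OT$ is well-founded.
\end{theorem}

So $\KP\Pi_N^-$ has the ordinal $\psi_\Omega(\K\cdot\omega)$, the levels $m<N$ leave it unchanged, and each further level adds exactly one exponential. Induction on the natural numbers can be calibrated separately.

\begin{theorem}\label{thm:two}
Let $N\geq3$ and $N-1\leq m\leq l$. Then
\[
|\KP\Pi_N^-+\Pi_m\Ind+\Pi_l\Ind_\omega|=\psi_\Omega\bigl(\omega_{m-N+1}(\K\cdot\omega_{l-m+1}(1))\bigr).
\]
The same holds with $\Sigma_{m-1}\Ind$ in place of $\Pi_m\Ind$.
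\end{theorem}

\begin{cor}\label{cor:full}
$|\KP\Pi_N|=\psi_\Omega(\varepsilon_{\K+1})$. With full induction on the natural numbers only, $\KP\Pi_N^-$ has the ordinal $\psi_\Omega(\K\cdot\varepsilon_0)$.
\end{cor}

Our terms differ from those of \cite{Arai}. By Corollary~\ref{cor:full} and \cite[Theorem~1.3]{Arai}, the two values of $\psi_\Omega(\varepsilon_{\K+1})$ coincide. Hence every ordinal in Theorems~\ref{thm:main} and~\ref{thm:two} lies strictly below the one found there. We do not claim that the two sequences $\psi_\Omega(\omega_n(\K+1))$ agree term by term.

Several ingredients are borrowed. Operator control is due to Buchholz \cite{Buchholz}. The lowering argument of Lemma~\ref{lem:lower} goes back to Rathjen \cite{Rathjen94}, and we follow the form given to it in \cite{Arai}, including the reflection rule without main formula; see also \cite{Consv}. Formula (\ref{eq:R}) is analogous to Beklemishev's reduction property \cite{Bek}. The ordering of terms is modelled on ordinal diagrams \cite{PTPiN}. From Arai \cite{Nonmon,AraiWF} comes the plan of proving well-foundedness by a non-monotonic induction and iterated Mahlo operations, admitting only terms with well-founded coefficients.

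Section~\ref{sec:OT} defines $OT$. Section~\ref{sec:der} embeds the theories in an infinitary calculus, and Section~\ref{sec:elim} derives the upper bounds. Section~\ref{sec:wf} proves the lower bounds. It depends only on Section~\ref{sec:OT}, and it also shows that $OT$ is well-ordered, which Sections~\ref{sec:der} and~\ref{sec:elim} use.

From now on $N\geq3$ and $N-1\leq m\leq l$ are fixed, and
\[
\delta:=\omega_{l-m+1}(1),\qquad\Lambda:=\omega_{m-N+1}(\K\cdot\delta).
\]
We abbreviate ``induction hypothesis'' to IH.

\section{Ordinal terms for $\Pi_N$-reflection}\label{sec:OT}

For a linear order $X$, let $\Veb(X)$ be the usual linear order of normal-form terms built from $0$ and the elements of $X$ by $+$ and the binary Veblen function $\varphi$. The elements of $X$ act as strongly critical numbers. Products and the natural sum $\#$ are computed as usual.

We shall define a set $\Psi$ of \emph{$\psi$-terms}, all below a constant $\K$, and put $OT:=\Veb(\Psi\cup\{\K\})$. For $a\in OT$, let $sc(a)$ be the set of $\psi$-terms from which $a$ is built over $0$ and $\K$; in particular $sc(\eta)=\{\eta\}$ for $\eta\in\Psi$. A term is identified with the set of its predecessors. We write $X<a$ if every element of $X$ is below $a$.

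\subsection{The computable notation system}

A $\psi$-term has the form $\eta=\psi_\pi^T(a)$ with $\pi\in\Psi\cup\{\K\}$, $a\in OT$ and a finite set $T\subset\Psi$. An empty $T$ is omitted. We call $\eta$ a \emph{child} of $pd(\eta):=\pi$, with \emph{argument} $a$. Its \emph{label} is the pair consisting of $a$ and the natural sum of $T$. Labels are compared lexicographically. The transitive closure of ``is a child of'' is written $\prec$, and $\preceq$ is its reflexive closure.

Each $\pi\in\Psi\cup\{\K\}$ will carry a set $R(\pi)$ of pairs $(k,T)$. The intended meaning of $(k,T)\in R(\pi)$ is that $\pi$ is $\Pi_k$-reflecting on those $\rho$ with $R(\tau)\subset R(\rho)$ for all $\tau\in T$. We call $\pi$ \emph{regular} if $R(\pi)\neq\emptyset$. Its \emph{level} $\lv(\pi)$ is the largest $k$ occurring in $R(\pi)$, or $0$ if there is none.

\begin{definition}\label{df:OT}
The following are defined simultaneously.
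\begin{enumerate}
\item Let $\pi\in\Psi\cup\{\K\}$ and $\eta=\psi_\sigma^U(c)$. If $\eta<\pi$, put $E_\pi(\eta)=\{\eta\}$ and $K_\pi(\eta)=\emptyset$. Otherwise put
\[
E_\pi(\eta)=E_\pi(\{\sigma,c\}\cup U),\qquad K_\pi(\eta)=\{c\}\cup K_\pi(\{\sigma,c\}\cup U).
\]
Both functions are extended to terms $b$ by taking the union over $sc(b)$, and then to sets of terms. The \emph{support} of $\psi_\pi^T(a)$ is $S(\psi_\pi^T(a)):=E_\pi(\{\pi,a\}\cup T)$, and $S(\K):=\emptyset$.

\item $R(\K):=\{(N,\emptyset)\}$. Suppose that $\pi$ is regular, $a\in OT$ and $K_\pi(\{\pi,a\})<a$.
\begin{enumerate}
\item If $\pi=\K$ and $a<\K$, then $a^+:=\psi_\K(a)\in\Psi$ and $R(a^+):=\{(2,\emptyset)\}$.
\item If $\lv(\pi)=k+1\geq3$ and $a\geq\K$, then $\psi_\pi(a)\in\Psi$. The set $R(\psi_\pi(a))$ consists of $(k,\emptyset)$, the pairs $(j,T)\in R(\pi)$ with $j\leq k$, and the pairs
\begin{equation}\label{eq:R}
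(k,\,T\cup\{\psi_\pi(c)\})
\end{equation}
where $(k+1,T)\in R(\pi)$, $\psi_\pi(c)\in\Psi$, $\K\leq c$ and $c+\pi\leq a$.
\item If $\lv(\pi)=2$, $(2,T)\in R(\pi)$ and $T<\pi$, then $\psi_\pi^T(a)\in\Psi$ and $R(\psi_\pi^T(a)):=\bigcup_{\tau\in T}R(\tau)$.
\end{enumerate}

\item Let $\eta,\zeta\in\Psi$. Write $\eta\lhd\zeta$ if $\eta\prec\zeta$, or if some $\eta'\succeq\eta$ and $\zeta'\succeq\zeta$ are children of the same term and $\eta'$ has the smaller label. This is the Kleene--Brouwer order. Then
\begin{equation}\label{eq:order}
\eta<\zeta\ :\Leftrightarrow\ \exists\xi\in S(\zeta)\,(\eta\leq\xi)\ \lor\ (\eta\lhd\zeta\land S(\eta)<\zeta).
\end{equation}
\end{enumerate}
\end{definition}

Put $\Omega:=0^+$. A regular term is \emph{large} if it is not of the form $a^+$. Note that $(\lv(\pi),\emptyset)\in R(\pi)$ for regular $\pi$, and that in clause 2(b) the set $R(\psi_\pi(a))$ increases with $a$.

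\begin{proposition}
$(OT,<)$ is a computable linear order.
\end{proposition}
\begin{proof}
Suppose that the terms with at most $i$ nested $\psi$'s are linearly ordered. Then the clauses effectively determine the $\psi$-terms of depth $i+1$, their supports, and the linear order $\lhd$. Membership of a given pair in $R(\pi)$ is decided by recursion on $\pi$. It remains to check that (\ref{eq:order}) is linear. Supports consist of proper subterms, so we may use induction on the total length of the terms involved.

If $\eta\lhd\zeta$, then by IH either $S(\eta)<\zeta$ or $\zeta\leq\xi$ for some $\xi\in S(\eta)$. So $\eta<\zeta$ or $\zeta<\eta$.

Let $\eta<\zeta<\xi$. If $\zeta\leq\xi'\in S(\xi)$, then $\eta<\xi'$ by IH, so $\eta<\xi$. Otherwise $\zeta\lhd\xi$ and $S(\zeta)<\xi$. If now $\eta\leq\zeta'\in S(\zeta)$, then $\eta<\xi$ by IH. Otherwise $\eta\lhd\zeta\lhd\xi$ and $S(\eta)<\zeta$, so $S(\eta)<\xi$ by IH, and $\eta<\xi$.

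Finally, $\eta<\eta$ would give $\eta\leq\xi<\eta$ for some $\xi\in S(\eta)$. Then $\xi<\xi$, contrary to IH.
\end{proof}

\subsection{Skolem hulls}

For $\gamma\in OT$ and $X\subset OT$, let $\cH_\gamma(X)$ be the least set $H\supset X$ with two properties. First, $b\in H$ iff $sc(b)\subset H$. Second, $H$ contains each term $\psi_\pi^T(a)$ with $a<\gamma$ and $\{\pi,a\}\cup T\subset H$.

For $\sigma\leq\pi$ in $\Psi\cup\{\K\}$, induction on the length of $b$ gives
\begin{gather}
b\in\cH_\gamma(\pi)\ \Leftrightarrow\ K_\pi(b)<\gamma\ \Rightarrow\ b\in\cH_\gamma(E_\pi(b)),\label{eq:hull}\\
E_\sigma(E_\pi(b))=E_\sigma(b),\qquad K_\sigma(E_\pi(b))\subset K_\sigma(b).\label{eq:EK}
\end{gather}
So the condition on $\pi,a$ in Definition~\ref{df:OT}.2 says that $\{\pi,a\}\subset\cH_a(\pi)$.

\begin{proposition}\label{prp:psi}
Let $\eta=\psi_\pi^T(a)\in\Psi$.
\begin{enumerate}
\item $S(\pi)\cup T\subset S(\eta)<\eta<\pi$. If $\sigma\in\Psi$ and $\sigma\leq\eta$, then $E_\sigma(\eta)=E_\sigma(S(\eta))$.
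\item $\{\pi,a\}\cup T\subset\cH_a(S(\eta))\subset\cH_a(\eta)$. If $\pi\in\Psi$, its argument is below $a$.
\item $\cH_a(\eta)\cap\pi\subset\eta$.
\item If $\sigma$ is large and $c<\sigma$, then $c<c^+<\sigma$.
\item If $b>0$ and $sc(b)=\emptyset$, then $\psi_\Omega(b)=\cH_b(\emptyset)\cap\Omega$.
\end{enumerate}
\end{proposition}
\begin{proof}
1. We have $S(\eta)<\eta$ by (\ref{eq:order}). If $\pi\neq\K$, then $S(\eta)<\pi$ and $\eta\lhd\pi$; so $\eta<\pi$ in any case. The last claim follows from (\ref{eq:EK}). For $\sigma=\eta$ it gives $S(\eta)=E_\eta(\eta)$. Applied to $\pi$, this yields $S(\pi)=E_\pi(\pi)\subset S(\eta)$. Also $T\subset S(\eta)$, because $T<\pi$.

2. This follows from (\ref{eq:hull}) and $K_\pi(\{\pi,a\})<a$.

3. Let $\zeta$ be a shortest $\psi$-term in $\cH_a(\eta)$ with $\eta\leq\zeta<\pi$. Then $K_\eta(\zeta)<a$. Since $S(\zeta)=E_\zeta(\zeta)$, (\ref{eq:hull}) and (\ref{eq:EK}) give $S(\zeta)\subset\cH_a(\eta)\cap\pi$. Hence $S(\zeta)<\eta$ by minimality. It now suffices to show $\zeta\lhd\eta$, since this gives the contradiction $\zeta<\eta$.

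If $\zeta\preceq\psi_\pi^U(c)$ for some child of $\pi$, then $c\in K_\eta(\zeta)<a$, so $\zeta\lhd\eta$. Otherwise $\pi\neq\K$ and $\zeta\not\prec\pi$. From $S(\pi)<\eta\leq\zeta<\pi$ we get $\zeta\lhd\pi$, and hence $\zeta\lhd\eta$.

4. We have $S(c^+)=sc(c)$, so $c<c^+$. Children of terms $d^+$ are not regular. So either $\sigma=\K$, or $\sigma\preceq\psi_\K(e)$ for some $e\geq\K$. In the latter case $c^+\lhd\sigma$ and $S(c^+)<\sigma$.

5. The inclusion $\supset$ follows from 3. Conversely, let $\zeta<\psi_\Omega(b)$ be a $\psi$-term. Since $S(\psi_\Omega(b))=\emptyset$, we have $\zeta\lhd\psi_\Omega(b)$. This forces $\zeta=\psi_\Omega(c)$ with $c<b$. By induction on length, $S(\zeta)\subset\cH_b(\emptyset)$. So $\zeta\in\cH_b(\emptyset)$ by 2.
\end{proof}

\section{Operator controlled derivations}\label{sec:der}

\subsection{Classes of sentences}

We use the language $RS$ of ramified set theory from \cite{Buchholz}, also described in \cite[Section~4.1]{Arai}. Its terms $L_\alpha$ and $[x\in L_\alpha:A(x)]$ have level $\alpha\in OT\cap\K$. The set of terms $s$ of level $|s|<\alpha$ is $Tm(\alpha)$. Unbounded quantifiers are read as bounded by $L_\K$. For an expression $A$, the set $\sk(A)$ consists of the $\alpha$ such that $L_\alpha$ occurs in $A$, and $|A|:=\max(\sk(A)\cup\{0\})$.

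Each sentence is assigned a disjunction $A\simeq\bigvee(A_\iota)_{\iota\in J}$ or a conjunction. Here $J=\{0,1\}$ or $J=Tm(\alpha)$ with $\alpha\in\sk(A)$. We drop the trivially true conjunct from the clauses for $L_\alpha$, so that
\[
\exists x\in L_\alpha\,A(x)\simeq\bigvee(A(s))_{s\in Tm(\alpha)},\qquad s\in L_\alpha\simeq\bigvee(t=s)_{t\in Tm(\alpha)}.
\]
The rank satisfies $\rk(A_\iota)<\rk(A)$, and $\rk(A)=\omega|A|+n$ for some $n<\omega$.

In this section and the next, $\Sigma_k$ and $\Pi_k$ are taken in \emph{strict} form. A $\Sigma_k$-formula is a string of at most $k$ alternating quantifiers followed by a $\Delta_0$ matrix; if there are exactly $k$, the first is existential. The class $\Pi_k$ is dual. Nothing is lost, since like quantifiers can be contracted in $\B$, and also inside any transitive set closed under pairing.

An $RS$-sentence $A$ is $\Delta_0(\pi)$ if $|A|<\pi$. The classes $\Sigma_k(\pi)$ and $\Pi_k(\pi)$ are defined as above, with quantifiers bounded by $L_\pi$ and a matrix of level below $\pi$. For such $A$, we obtain $A^{(\rho,\pi)}$ by replacing the bound $L_\pi$ with $L_\rho$. Let $\cC_r:=\Sigma_r(\K)\cup\Pi_r(\K)$.

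\subsection{Derivations}

An \emph{operator} is a map $\cH=\cH_\gamma[\Theta]\colon X\mapsto\cH_\gamma(\Theta\cup X)$ with $\Theta$ finite. We write $\cH[\Theta']$ for $\cH_\gamma[\Theta\cup\Theta']$, and also use $\cH$ for the set $\cH(\emptyset)$. The \emph{resolvent class} of $T$ at $\sigma$ is
\[
H(T,\sigma,\cH):=\{\rho\in\Psi\cap\sigma:\ \cH(\rho)\cap\sigma\subset\rho\ \land\ \forall\tau\in T\,(R(\tau)\subset R(\rho))\}.
\]
It shrinks as $\cH$ grows.

\begin{definition}
Let $\cC$ be a class of sentences closed under negation. Then $\cH\vdash^a_\cC\Gamma$ holds if $\sk(\Gamma)\cup\{a\}\subset\cH$ and one of the following applies.
\begin{description}
\item[$(\bigvee)$] Some $A\simeq\bigvee(A_\iota)_{\iota\in J}$ is in $\Gamma$, and $\cH\vdash^{a_0}_\cC\Gamma,A_\iota$ for some $a_0<a$ and $\iota\in J$ with $\sk(\iota)\subset\cH\cap a$.
\item[$(\bigwedge)$] Some $A\simeq\bigwedge(A_\iota)_{\iota\in J}$ is in $\Gamma$, and for each $\iota\in J$ there is $a_\iota<a$ with $\cH[\sk(\iota)]\vdash^{a_\iota}_\cC\Gamma,A_\iota$.
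\item[$(cut)$] $\cH\vdash^{a_0}_\cC\Gamma,C$ and $\cH\vdash^{a_0}_\cC\Gamma,\neg C$ for some $C\in\cC$ and $a_0<a$.
\item[$\rfl(\sigma,k,T)$] The term $\sigma\in\cH$ is large or equal to $\Omega$, $(k,T)\in R(\sigma)$, and $T\subset\cH\cap\sigma$. There are a finite $\Delta\subset\Sigma_k(\sigma)$ and $a_0\in\cH$ with $a_0+\sigma\leq a$ such that
\begin{align*}
&\cH\vdash^{a_0}_\cC\Gamma,\neg D&&\text{for all }D\in\Delta,\\
&\cH[\rho]\vdash^{a_0}_\cC\Gamma,\Delta^{(\rho,\sigma)}&&\text{for all }\rho\in H(T,\sigma,\cH).
\end{align*}
These are the \emph{left} and the \emph{right premises}.
\end{description}
A term $c$ in place of $\cC$ stands for the class of sentences of rank below $c$. No subscript means that there are no cuts.
\end{definition}

Because of the gap $a_0+\sigma\leq a$, a derivation of height below $\Omega$ has no reflection rule. If $\pi<\K$ is large, a derivation of height below $\pi^+$ has reflection rules only at $\sigma\leq\pi$, by Proposition~\ref{prp:psi}.4.

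\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item (Weakening) $\cH,a,\cC,\Gamma$ may be enlarged, provided that $\sk(\Gamma)\cup\{a\}\subset\cH$ still holds.
\item (Tautology) $\cH[\sk(A)]\vdash^{2\rk(A)}\neg A,A$.
\item (Inversion) If $\cH\vdash^a_\cC\Gamma,A$ and $A\simeq\bigwedge(A_\iota)_{\iota\in J}$, then $\cH[\sk(\iota)]\vdash^a_\cC\Gamma,A_\iota$ for all $\iota\in J$.
\item (Boundedness, Persistency) Let $A\in\Sigma_1(\sigma)$, $\rho<\sigma$ and $\rho,\sigma\in\cH$. If $\cH\vdash^a_\cC\Gamma,A$ and $a\leq\rho$, then $\cH\vdash^a_\cC\Gamma,A^{(\rho,\sigma)}$. The converse implication holds for all $a$.
\item If $\cH\vdash^a_{\cC_{r+1}}\Gamma$, then $\cH\vdash^{\omega^a}_{\cC_r}\Gamma$.
\item If $\cH\vdash^a_{\omega^e}\Gamma$ and $e\in\cH$, then $\cH\vdash^{\varphi ea}\Gamma$.
\end{enumerate}
\end{lemma}
\begin{proof}
The inductions of \cite{Buchholz} apply. Items 5 and 6 rest on the usual reduction: if $C\simeq\bigvee(C_\iota)_{\iota\in J}$ with all $C_\iota\in\cC$, then $\cH\vdash^a_\cC\Gamma,\neg C$ and $\cH\vdash^b_\cC\Gamma,C$ imply $\cH\vdash^{a+b}_\cC\Gamma$.

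The only new case is $\rfl$. This rule has no main formula, so we apply IH to the premises and then use the same rule. That is allowed because resolvent classes shrink as operators grow, and because the maps $b\mapsto a+b$ and $b\mapsto\varphi eb$ preserve the relation $b_0+\sigma\leq b$.
\end{proof}

We quote the standard embedding of logic and of the basic axioms.

\begin{lemma}[\cite{Buchholz}]\label{lem:B}
Let $\B$ prove the sequent $\Gamma(\vec u)$. Let $\lambda$ be a limit with $\omega<\lambda<\K$, let $\vec s\in Tm(\lambda)$, and let $\{\lambda\}\cup\sk(\vec s)\subset\cH$. Then $\cH\vdash^a_c\Gamma^{L_\lambda}(\vec s)$ for some $a,c<\varepsilon_{\lambda+1}$, without reflection rules.
\end{lemma}

By Persistency, all instances of a $\B$-provable sequent of $\Sigma_1$-formulas are therefore derivable with height below $\K$ and cuts in $\cC_0$. The same holds for each true sentence $A$ with $|A|\leq\omega$, by induction on its rank.

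\subsection{Embedding}

\begin{lemma}\label{lem:embed}
If $\KP\Pi_N^-+\Pi_m\Ind+\Pi_l\Ind_\omega$ proves $\theta^\Omega$ for a $\Sigma_1$-sentence $\theta$, then $\cH_\K\vdash^a_{\cC_m}\theta^{L_\Omega}$ for some $a<\K\cdot\delta$.
\end{lemma}
\begin{proof}
Let $\Nat(x)$ and $\Num_n(x)$ be $\Delta_0$-formulas for $x\in\omega$ and $x=n$.

We need a strict form of $\forall y\in x\,A(y)$ for $A\in\Pi_m$. We may assume $A(y)\equiv\forall v\,A_0(y,v)$ with $A_0\in\Sigma_{m-1}$. Let $A_1(x,w)\in\Sigma_{m-1}$ say that if $w=\langle y,v\rangle$ with $y\in x$, then $A_0(y,v)$. Let $Y(y,w)\in\Delta_0$ say that $w$ is not a pair with first component $y$. Then $\B$ proves $\forall w\,A_1(x,w)\leftrightarrow\forall y\in x\,A(y)$, as well as the two sequents
\begin{equation}\label{eq:aux}
\neg A(y),\,Y(y,w),\,A_1(x,w)\qquad\text{and}\qquad\neg\forall y\in x\,Y(y,w),\,A_1(x,w).
\end{equation}

\Case{Step 1: a finite derivation.}
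Consider the one-sided sequent calculus in which $\Delta_0$-formulas count as atomic. Its axioms are the sequents containing a $\B$-provable set of $\Sigma_1$-formulas. Besides the logical rules and cut, it has three rules with conclusion $\Gamma$. Their premises are as follows, where $x,y,z$ are eigenvariables.
\begin{itemize}
\item (Ref), for $A\in\Pi_N$: \ $\Gamma,A$ \ and \ $\Gamma,\neg Z(z),\neg A^z$. Here $Z(z)$ says that $z$ is nonempty, transitive, closed under pairing, and contains the parameters of $A$.
\item (Ind), for $A\in\Pi_m$: \ $\Gamma,\neg\forall w\,A_1(x,w),A(x)$ \ and \ $\Gamma,\neg A(u)$.
\item (Ind$_\omega$), for $A\in\Pi_l$: the four sequents
\begin{gather*}
\Gamma,\neg\Num_0(x),A(x);\qquad\Gamma,\,y\neq x\cup\{x\},\neg A(x),A(y);\\
\Gamma,\Nat(u);\qquad\Gamma,\neg A(u).
\end{gather*}
\end{itemize}
The axioms of $\B$, and the laws relating a $\Delta_0$-formula to its subformulas, are given by universal closures of $\Sigma_1$-formulas. So the calculus derives every theorem of our theory. If $l=m$, the rule (Ind$_\omega$) is not needed.

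Take a derivation of $\neg Ad(z),\theta^z$. The three rules have no main formula. Hence ordinary cut elimination removes all cuts outside $\Sigma_1\cup\Pi_1$. Afterwards all formulas are strict prenex, and the only logical rules used are quantifier rules.

\Case{Step 2: the $\omega$-rule.}
If $l>m$, replace (Ind$_\omega$) by the rule that infers $\Gamma$ from $\Gamma,\Nat(u)$ and all the sequents $\Gamma,\neg\Num_n(u)$. Each of the latter follows from the old premises in finitely many steps, with cuts in $\Sigma_l\cup\Pi_l$. The resulting height is below $\omega^2$.

Now lower the cuts to $\Sigma_m\cup\Pi_m$ in $l-m$ rounds, each of which changes the height $\alpha$ to $2^\alpha$. The first round gives a height below $\omega^\omega$. Thus, whether or not $l=m$, we have a derivation of height below $\delta$ with cuts in $\Sigma_m\cup\Pi_m$.

\Case{Step 3: translation into $RS$.}
Let $\Gamma(\vec u)$ have such a derivation of height $\alpha$. Let $\vec s\in Tm(\K)$ and $\cH=\cH_\K[\sk(\vec s)]$. We show by induction on $\alpha$ that
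\[
\cH\vdash^{\K\cdot(\alpha+2)}_{\cC_m}\Gamma(\vec s).
\]
Free variables that occur only in premises, other than eigenvariables, are replaced by $L_0$. Axioms need height below $\K$. Quantifier rules and cuts translate directly and add only finitely much. In particular, all instances of (\ref{eq:aux}) are derivable with height below $\K\cdot2$. In the remaining cases, IH gives all premises with the common height $h=\K\cdot(\alpha+1)\geq\K\cdot2$, and we must reach the conclusion by $h+\K$.

(Ref). Let $\rho\in H(\emptyset,\K,\cH)$. The parameters of $A$ lie in $Tm(\rho)$. For $t\in Tm(\rho)$, the sentence $t\in L_\rho$ follows from $t=t$ by $(\bigvee)$. Together with Lemma~\ref{lem:B}, this gives $Z(L_\rho)$ with height below $\varepsilon_{\rho+1}$. A cut with the second premise for $z:=L_\rho$ gives $\Gamma,\neg A^{(\rho,\K)}$ at height $h+1$. Now apply $\rfl(\K,N,\emptyset)$ with $\Delta=\{\neg A\}$.

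(Ind). We show $\cH[\sk(s)]\vdash^{h+\omega(|s|+1)}_{\cC_m}\Gamma,A(s)$ by induction on $|s|$. Let $r\in Tm(\K)$. For each $t\in Tm(|s|)$, a cut of $\Gamma,A(t)$ with the first sequent of (\ref{eq:aux}) gives $\Gamma,Y(t,r),A_1(s,r)$. We infer $\Gamma,\forall y\in s\,Y(y,r),A_1(s,r)$. A cut with the second sequent gives $\Gamma,A_1(s,r)$. Hence $\Gamma,\forall w\,A_1(s,w)$ by $(\bigwedge)$, and a cut with the first premise gives $\Gamma,A(s)$. All this takes finitely many steps above $h+\omega|s|$. A final cut with the second premise yields $\Gamma$.

The $\omega$-rule. Let $s$ be substituted for $u$, and let $t\in Tm(\omega)$. Either $\neg\Nat(t)$ or some $\Num_n(t)$ is true, and hence derivable. The corresponding premise and an equality law give $\Gamma,t\neq s$. So $\Gamma,s\notin L_\omega$ by $(\bigwedge)$. On the other hand, $\B$ proves that a set containing $\emptyset$ and closed under successor contains every natural number. Applied to $L_\omega$ and the premise $\Gamma,\Nat(s)$, this gives $\Gamma,s\in L_\omega$. A cut yields $\Gamma$.

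\Case{Step 4.}
We now have $\neg Ad(L_\Omega),\theta^{L_\Omega}$. Each instance of $\Pi_2$-reflection relativized to $L_\Omega$ follows from tautologies and the sentences $Z(L_\rho)$ by $\rfl(\Omega,2,\emptyset)$, with height below $\K$. Finitely many such instances imply $ad$ in $\B$. So Lemma~\ref{lem:B} gives $Ad(L_\Omega)$ with height below $\K$ and cuts in $\cC_0$. One more cut completes the proof.
\end{proof}

\section{Lowering and eliminating reflection rules}\label{sec:elim}

The first lemma replaces reflection at $\pi$ by reflection of lower level at a smaller $\kappa$.

\begin{lemma}\label{lem:lower}
Let $\lv(\pi)=k+1\geq3$, $\gamma\geq\K$, $\Theta\subset\pi$ and $\gamma,\pi\in\cH_\gamma[\Theta]$. Suppose that
\[
\cH_\gamma[\Theta]\vdash^a_{\Sigma_k(\pi)\cup\Pi_k(\pi)}\Gamma,\qquad\Gamma\subset\Pi_{k+1}(\pi),
\]
and that $\pi=\K$ or $a<\pi^+$. Put $\tau(a)=\psi_\pi(\gamma\ns a)$, and let $\kappa\in H(\{\tau(a)\},\pi,\cH_{\gamma\ns a}[\Theta])$. Then $\kappa$ is large, and for $\beta(a,\kappa)=\psi_{\kappa^+}(\gamma\ns a)$ we have
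\[
\cH_{\gamma\ns a+1}[\Theta,\kappa]\vdash^{\beta(a,\kappa)}_{\kappa+\omega}\Gamma^{(\kappa,\pi)}.
\]
\end{lemma}
\begin{proof}
By (\ref{eq:hull}), $\tau(a)$ is a term. The assumption on $\kappa$ gives
\begin{equation}\label{eq:closed}
\Theta\subset\kappa,\qquad\cH_{\gamma\ns a}(\kappa)\cap\pi\subset\kappa.
\end{equation}
The term $\kappa$ is regular, since $(k,\emptyset)\in R(\kappa)$. It is not of the form $c^+$, since that would put $\kappa$ in $\cH_\K(\kappa)\cap\pi$. So $\kappa$ is large. By (\ref{eq:hull}) again, $\beta(a,\kappa)$ is a term, and it exceeds $\kappa$.

We use induction on $a$. Call $\Theta'$ \emph{small} if it is finite and $\Theta\subset\Theta'\subset\kappa$. Suppose that $\Theta'$ is small, $a_0<a$ and $a_0\in\cH_\gamma[\Theta']$. Then $R(\tau(a_0))\subset R(\tau(a))$, so $\kappa\in H(\{\tau(a_0)\},\pi,\cH_{\gamma\ns a_0}[\Theta'])$. Also $\beta(a_0,\kappa)<\beta(a,\kappa)$ by Proposition~\ref{prp:psi}.3. So IH applies, with the same $\kappa$, to every premise whose parameter set is small. Moreover, (\ref{eq:closed}) gives
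\begin{equation}\label{eq:res}
H(T,\kappa,\cH_{\gamma\ns a+1}[\Theta',\kappa])\subset H(T,\pi,\cH_{\gamma\ns a}[\Theta'])
\end{equation}
for all $T$ and all small $\Theta'$. Reflection rules occur only at $\sigma\leq\pi$.

\Case{Case 1.} The last rule is $\rfl(\pi,k+1,T)$, with $\Delta$ and $a_0$.

Let $\forall x\in L_\pi\,A_i(x)$, for $i<p$, be the members of $\Gamma$ that begin with $\forall x\in L_\pi$. Fix $d_i\in Tm(\kappa)$, and form $\Gamma(\vec d)\subset\Sigma_k(\pi)$ by replacing these members with $A_i(d_i)$. Put
\[
\Theta'=\Theta\cup\sk(\vec d),\qquad\cH'=\cH_{\gamma\ns a+1}[\Theta',\kappa],\qquad T'=T\cup\{\tau(a_0)\}.
\]
From $a_0+\pi\leq a$ we get $(\gamma\ns a_0)+\pi\leq\gamma\ns a$. Hence $(k,T')\in R(\tau(a))\subset R(\kappa)$ by (\ref{eq:R}). Also $T'\subset\cH_{\gamma\ns a}[\Theta]\cap\pi\subset\kappa$.

Let $\rho\in H(T',\kappa,\cH')$. By (\ref{eq:res}), $\rho$ belongs to both $H(T,\pi,\cH_\gamma[\Theta])$ and $H(\{\tau(a_0)\},\pi,\cH_{\gamma\ns a_0}[\Theta'])$. For $D\in\Delta$, invert the left premise to $\Gamma(\vec d),\neg D$, and apply IH with $\rho$ in place of $\kappa$. To the right premise for $\rho$, apply IH with $\kappa$. We obtain
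\[
\cH'[\rho]\vdash^{\beta(a_0,\rho)}_{\kappa+\omega}\Gamma(\vec d)^{(\rho,\pi)},\neg D^{(\rho,\pi)},\qquad
\cH'[\rho]\vdash^{\beta(a_0,\kappa)}_{\kappa+\omega}\Gamma^{(\kappa,\pi)},\Delta^{(\rho,\pi)}.
\]
Here $\beta(a_0,\rho)<\rho^+<\kappa$. With $b=\beta(a_0,\kappa)+\omega$, finitely many cuts give
\[
\cH'[\rho]\vdash^b_{\kappa+\omega}\Gamma^{(\kappa,\pi)},\Gamma(\vec d)^{(\rho,\pi)}.
\]
After weakening, these are the right premises of $\rfl(\kappa,k,T')$ for the set $\Gamma(\vec d)^{(\kappa,\pi)}\subset\Sigma_k(\kappa)$ and the conclusion $\Gamma^{(\kappa,\pi)},\Gamma(\vec d)^{(\kappa,\pi)}$. The left premises are tautologies. So this conclusion is derivable with height $b+\kappa$. Since $\vec d$ was arbitrary, $p$ applications of $(\bigwedge)$ give $\Gamma^{(\kappa,\pi)}$, and $b+\kappa+p<\beta(a,\kappa)$.

\Case{Case 2.} The last rule is $\rfl(\pi,j,T)$ with $j\leq k$.

Then $(j,T)\in R(\tau(a))\subset R(\kappa)$ and $T<\kappa$. Apply IH to the left premises, and to the right premises for $\rho\in H(T,\kappa,\cH_{\gamma\ns a+1}[\Theta,\kappa])$. The latter are available by (\ref{eq:res}). Conclude by $\rfl(\kappa,j,T)$ for $\Delta^{(\kappa,\pi)}$, using $\beta(a_0,\kappa)+\kappa<\beta(a,\kappa)$.

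\Case{Case 3.} The last rule is $\rfl(\sigma,j,T)$ with $\sigma<\pi$.

Then $\sigma<\kappa$ by (\ref{eq:closed}). The minor formulas are $\Delta_0(\pi)$, and all parameter sets are small. Apply IH and the same rule.

\Case{Case 4.} The last rule is $(\bigwedge)$, $(\bigvee)$ or $(cut)$.

If $(\bigwedge)$ introduces $\forall x\in L_\pi\,A(x)$, keep only the premises for terms in $Tm(\kappa)$. Any other $(\bigwedge)$ has a $\Delta_0(\pi)$ main formula, whose indices lie below $\kappa$ by (\ref{eq:closed}). The index of a $(\bigvee)$ also lies below $\kappa$ by (\ref{eq:closed}). For a cut formula $C$, both $C$ and $\neg C$ are $\Pi_{k+1}(\pi)$, and $\rk(C^{(\kappa,\pi)})<\kappa+\omega$. In each case apply IH and the same rule.
\end{proof}

The second lemma removes the remaining reflection rules above a given $\lambda$. Since the height bounds the places where reflection occurs, one induction on the height suffices.

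\begin{lemma}\label{lem:collapse}
Let $\lv(\lambda)=2$, $\gamma\geq\K$, $\Theta\subset\lambda$, $\gamma,\lambda\in\cH_\gamma[\Theta]$ and $\Theta<\psi_\lambda(\gamma)$. Suppose that $\cH_\gamma[\Theta]\vdash^a\Gamma$ with $a<\K$ and $\Gamma\subset\Sigma_1(\lambda)$. Then for $\hat a=\gamma\ns\omega^{a+1}$ we have
\[
\cH_{\hat a+1}[\Theta]\vdash^{\psi_\lambda(\hat a)}\Gamma.
\]
\end{lemma}
\begin{proof}
For $e\in\cH_\gamma[\Theta]$, the expression $\psi_\lambda(\gamma\ns e)$ is a term by (\ref{eq:hull}). Since $sc(\gamma)\subset sc(\gamma\ns e)$, Proposition~\ref{prp:psi}.2 and~\ref{prp:psi}.3 give $\psi_\lambda(\gamma)\leq\psi_\lambda(\gamma\ns e)$. Therefore
\begin{equation}\label{eq:coll}
\Theta<\psi_\lambda(\gamma\ns e),\qquad\cH_{\gamma\ns e}(\Theta\cup\psi_\lambda(\gamma))\cap\lambda\subset\psi_\lambda(\gamma\ns e).
\end{equation}
We use induction on $a$, for all $\lambda,\gamma,\Theta,\Gamma$ at once.

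Suppose first that the last rule is $(\bigvee)$, $(\bigwedge)$, or a reflection at some $\sigma<\lambda$. By (\ref{eq:coll}) with $e=0$, the indices $\iota$, the term $\sigma$, and the terms $\rho<\sigma$ all lie below $\psi_\lambda(\gamma)$. So IH applies to the premises. The new heights are below $\psi_\lambda(\hat a)$ by (\ref{eq:coll}), and we apply the same rule.

Now let the last rule be $\rfl(\sigma,j,T)$ with $\sigma\geq\lambda$, and with $\Delta$ and $a_0$. Note that $\sigma\leq a<\K$. It suffices to find $e\in\cH_\gamma[\Theta]$ and $a'$ such that
\begin{equation}\label{eq:goal}
e<\omega^{a+1},\qquad a'<a,\qquad\cH_{\gamma\ns e}[\Theta]\vdash^{a'}\Gamma.
\end{equation}
Indeed, by (\ref{eq:coll}), IH then applies with $\gamma\ns e$ in place of $\gamma$. It gives the height $\psi_\lambda(c)$, where $c=\gamma\ns e\ns\omega^{a'+1}<\hat a$. This height lies in $\cH_{\hat a}[\Theta]\cap\lambda$, hence below $\psi_\lambda(\hat a)$.

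Put $\mu=\max(\Theta\cup\{0\})<\lambda$.

\Case{Case 1.} $\lv(\sigma)\geq3$ and $\sigma^+\leq a$.

All premises consist of $\Delta_0(\sigma^+)$-sentences, and their parameter sets lie below $\sigma<\psi_{\sigma^+}(\gamma)$. Apply IH with $\sigma^+$ in place of $\lambda$, and then the same rule. We get (\ref{eq:goal}) with $e=\omega^{a_0+1}+1$ and $a'=\psi_{\sigma^+}(\widehat{a_0})+\sigma<\sigma^+$.

\Case{Case 2.} $\lv(\sigma)\geq3$ and $a<\sigma^+$.

Here $\lambda<\sigma$, so $\Gamma\subset\Delta_0(\sigma)$. Let $\kappa=\psi_\sigma(\gamma\ns\mu\ns a)$. Proposition~\ref{prp:psi}.2 and~\ref{prp:psi}.3 give $\mu<\kappa$, and hence $\kappa\in H(\{\kappa\},\sigma,\cH_{\gamma\ns\mu\ns a}[\Theta])$. Apply Lemma~\ref{lem:lower} to the whole derivation, with $\gamma\ns\mu$ in place of $\gamma$. Put $e=\mu\ns a\ns1$. Since $\kappa\in\cH_{\gamma\ns e}[\Theta]$, we obtain $\cH_{\gamma\ns e}[\Theta]\vdash^\beta_{\kappa+\omega}\Gamma$ with $\beta<\kappa^+<\sigma$. Lemma~\ref{lem:basic}.6 gives (\ref{eq:goal}) with $a'=\varphi(\kappa+1)\beta<\sigma$.

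\Case{Case 3.} $\lv(\sigma)=2$.

Then $j=2$ and $\Gamma\subset\Sigma_1(\sigma)$. Put
\[
\gamma_1=\gamma\ns\mu\ns\omega^{a_0+1}\ns\sigma,\qquad\rho=\psi_\sigma^T(\gamma_1),\qquad\cH'=\cH_{\gamma_1+1}[\Theta].
\]
Then $\rho$ is a term in $\cH'$, and $\mu<\rho$. By Proposition~\ref{prp:psi}.3 and Definition~\ref{df:OT}.2(c), $\rho\in H(T,\sigma,\cH_\gamma[\Theta])$.

Let $D\in\Delta$ with $\neg D\equiv\forall x\in L_\sigma\,A(x)$, where $A$ is $\Sigma_1(\sigma)$. Let $d\in Tm(\rho)$ and $\nu=\max\{\mu,|d|\}$. Invert the left premise to $\Gamma,A(d)$. Since $\nu<\psi_\sigma(\gamma\ns\nu)$, IH applies with $\sigma$ and $\gamma\ns\nu$ in place of $\lambda$ and $\gamma$. It gives the height $\psi_\sigma(c)$, where $c=\gamma\ns\nu\ns\omega^{a_0+1}<\gamma_1$. This height lies in $\cH_{\gamma_1}(\rho)\cap\sigma\subset\rho$. Boundedness and $(\bigwedge)$ now yield
\[
\cH'\vdash^\rho\Gamma,\neg D^{(\rho,\sigma)}.
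\]
If $\neg D$ is itself $\Sigma_1(\sigma)$, the same argument works with $\nu=\mu$ and without inversion.

The right premise for $\rho$ gives $\cH'\vdash^{a_0}\Gamma,\Delta^{(\rho,\sigma)}$. Since $\mu<\psi_\sigma(\gamma_1+1)$, IH applies with $\sigma$ and $\gamma_1+1$ in place of $\lambda$ and $\gamma$. It gives a derivation of height below $\sigma$, controlled by $\cH_{\gamma\ns e}[\Theta]$, where
\[
e=\mu\ns\sigma\ns\omega^{a_0+1}\ns\omega^{a_0+1}\ns2<\omega^{a+1}.
\]
Cut the formulas in $\Delta^{(\rho,\sigma)}$, whose ranks are below $\rho+\omega$, and remove these cuts by Lemma~\ref{lem:basic}.6. We obtain (\ref{eq:goal}) with $a'<\sigma$.
\end{proof}

\begin{theorem}\label{thm:upper}
If $\KP\Pi_N^-+\Pi_m\Ind+\Pi_l\Ind_\omega$ proves $\theta^\Omega$ for a $\Sigma_1$-sentence $\theta$, then $L_{\psi_\Omega(\Lambda)}\models\theta$.
\end{theorem}
\begin{proof}
Apply Lemma~\ref{lem:embed}, and then Lemma~\ref{lem:basic}.5 exactly $m-N+1$ times. This gives $\cH_\K\vdash^b_{\cC_{N-1}}\theta^{L_\Omega}$ for some $b<\Lambda$.

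Next use Lemma~\ref{lem:lower} with $\pi=\gamma=\K$, $\Theta=\emptyset$ and $\kappa=\psi_\K(\K\ns b)$, followed by Lemma~\ref{lem:basic}.6. For $\gamma'=\K\ns b+1$ we get $\cH_{\gamma'}\vdash^c\theta^{L_\Omega}$ with some $c<\K$.

Lemma~\ref{lem:collapse} with $\lambda=\Omega$ now gives a derivation of height $\beta=\psi_\Omega(\gamma'\ns\omega^{c+1})$. Since $\Lambda>\K$ is additively principal, $\gamma'\ns\omega^{c+1}<\Lambda$. So $\beta\in\cH_\Lambda(\emptyset)\cap\Omega=\psi_\Omega(\Lambda)$.

By Boundedness, $\theta^{L_\beta}$ has a cut-free derivation of height $\beta<\Omega$. It uses only $(\bigvee)$ and $(\bigwedge)$, which preserve truth. Hence $L_\beta\models\theta$.
\end{proof}

\section{Well-foundedness proof}\label{sec:wf}

In this section we argue in $\KP\Pi_N^-$ unless further axioms are named. Terms are coded by natural numbers, so the arithmetical facts of Section~\ref{sec:OT} are available. The letters $x,y,z$ range over genuine ordinals.

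A \emph{universe} is a set $P$ with $Ad(P)$ in which every set belongs to an admissible set. Reflecting $ad$ shows that $V$ also has the latter property. Both conditions are $\Pi_3$. Hence every true $\Pi_N$-formula with parameters holds in some universe.

We use the following standard facts; see \cite{Barwise} for admissible sets. A universe contains the well-founded part of each of its relations, and this operation is uniformly $\Sigma_1$ and absolute. An admissible set contains the rank function of each of its well-orders. If $X$ is a well-order, so is $\Veb(X)$. Recursions and inductions that involve only sets are carried out inside a universe containing them, where all instances of foundation hold.

\subsection{An inductive definition and its Mahlo classes}

Let $X\subset\Psi$. Write $Ch_\pi(X)$ for the set of children $\xi$ of $\pi$ with $S(\xi)\subset X$, ordered by $\lhd$. Let $\eta\in\Psi$ with $S(\eta)\subset X$. In the next two definitions, $\xi$ ranges over the $\psi$-terms with $\xi\succeq\eta$.
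\begin{itemize}
\item $\eta$ is \emph{$X$-good} if each $\xi$ lies in the well-founded part of $Ch_{pd(\xi)}(X)$.
\item $\eta$ is \emph{$X$-open} if, for each $\xi$, every $\zeta\in Ch_{pd(\xi)}(X)$ with $\zeta\lhd\xi$ belongs to $X$.
\end{itemize}
Since $S(\xi)\subset S(\eta)$, we have
\begin{equation}\label{eq:good}
S(\eta)\subset Y\subset X\ \land\ \eta\text{ is $X$-good}\ \Rightarrow\ \eta\text{ is $Y$-good}.
\end{equation}

\begin{definition}
Define $W_x\subset\Psi$ by recursion, starting with $W_0=\emptyset$ and taking unions at limits. A \emph{candidate at $x$} is a $W_x$-good term outside $W_x$. If there is a $\lhd$-least candidate $w_x$, put $W_{x+1}=W_x\cup\{w_x\}$. Otherwise put $W_{x+1}=W_x$.

Let $W=\bigcup_xW_x$. For a universe $P$ of ordinal height $o(P)$, let $W^P=W_{o(P)}$.
\end{definition}

A single $\Sigma_1$-formula defines $W$ over $V$ and $W^P$ over $P$. The statement that $\eta$ is $W^P$-open is $\Pi_2$ over $P$. Note that $S(\eta)\subset W_x$ whenever $\eta\in W_x$.

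\begin{lemma}\label{lem:incr}
Each candidate $\eta$ at $x$ satisfies $W_x<\eta$. Hence $W$ is enumerated in increasing order, and each $W_x$ is a well-ordered initial segment of $W$.
\end{lemma}
\begin{proof}
We show $w_y<\eta$ for $y<x$, by main induction on $x$ and subsidiary induction on $y$. Suppose that $S(\eta)\subset W_y$. Then $\eta$ is a candidate at $y$ by (\ref{eq:good}), and it differs from $w_y$. So $w_y\lhd\eta$. Also $S(w_y)\subset W_y<\eta$ by the subsidiary IH. Hence $w_y<\eta$.

Otherwise $S(\eta)$ contains some $w_z$ with $y\leq z<x$. Then $w_y\leq w_z<\eta$ by the main IH.
\end{proof}

Let $U_k(i)$ be a universal $\Pi_k$-formula with a number variable $i$. For a class $\mathcal X$ of universes, write $P\in M_k(\mathcal X)$ if every $U_k(i)$ true in $P$ is true in some $Q\in\mathcal X\cap P$. Only natural numbers are allowed as parameters here; this is what makes $\Sigma_{m-1}\Ind$ sufficient below.

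\begin{definition}
By $\in$-recursion on universes $P$, define
\[
P\in Mh(\eta)\ :\Leftrightarrow\ \forall(k,T)\in R(\eta)\,\bigl[S(T)\subset W^P\to P\in M_k(Mh(T))\bigr].
\]
Here $S(T)=\bigcup_{\tau\in T}S(\tau)$, and $Mh(T)$ is the class of universes that lie in $Mh(\tau)$ for all $\tau\in T$.
\end{definition}

This relation is $\Delta_1$ and absolute. So for $2\leq k<N$ there is a formula $mh_k(\eta)$ of the form $\forall i\in\omega\,\phi$ with $\phi\in\Sigma_k$, such that
\[
P\in Mh(\eta)\ \Leftrightarrow\ P\models mh_k(\eta)\qquad\text{whenever }\lv(\eta)\leq k.
\]
It is the defining condition above, read in $P$. In particular $mh_k$ is $\Pi_{k+1}$.

\begin{lemma}\label{lem:step}
Let $\eta\in\Psi$ and $P\in Mh(\eta)$. If $\xi$ lies in the well-founded part of $Ch_\eta(W^P)$, then $P\in M_2(Mh(\xi))$.
\end{lemma}
\begin{proof}
Suppose that $\lv(\eta)=2$ and $\xi=\psi_\eta^T(a)$. Then $(2,T)\in R(\eta)$. We have $T\subset S(\xi)\subset W^P$, so $S(T)\subset W^P$. Since $Mh(\xi)=Mh(T)$, the claim follows.

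Now let $\lv(\eta)=k+1\geq3$. Since $(k+1,\emptyset)\in R(\eta)$, the universe $P$ reflects $\Pi_{k+1}$-sentences to universes. So it suffices to show $P\in Mh(\xi)$, which is expressed by such a sentence. We use induction on $\xi$ in the well-founded part.

The conditions for $(k,\emptyset)$ and for the pairs inherited from $R(\eta)$ hold by assumption. Consider a pair $(k,T\cup\{\zeta\})$ as in (\ref{eq:R}), with $S(T\cup\{\zeta\})\subset W^P$. Then $\zeta\in Ch_\eta(W^P)$ and $\zeta\lhd\xi$. So $P\models mh_k(\zeta)$ by IH. Also $P\in M_{k+1}(Mh(T))$, because $(k+1,T)\in R(\eta)$. Reflecting $mh_k(\zeta)$ together with any true $\Pi_k$-sentence gives $P\in M_k(Mh(T\cup\{\zeta\}))$.
\end{proof}

\begin{lemma}\label{lem:realize}
Suppose that $P\in Mh(\eta)$ and that $\eta$ is $W^P$-good and $W^P$-open. Then $\eta\in W_{o(P)+1}$.
\end{lemma}
\begin{proof}
We use induction on $o(P)$. Put $X=W^P$, and suppose that the claim fails. Then $\eta$ is a candidate at $o(P)$, but there is a candidate $\zeta\lhd\eta$. By Lemma~\ref{lem:incr}, no $\zeta'\succeq\zeta$ belongs to $X$. Since $\eta$ is $X$-open, the second alternative in the definition of $\zeta\lhd\eta$ is excluded. So $\zeta\prec\eta$.

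The child of $\eta$ above $\zeta$ lies in the well-founded part of $Ch_\eta(X)$, and not in $X$. Hence $Ch_\eta(X)\setminus X$ has a least element $\xi$, which is $X$-good and $X$-open. By Lemma~\ref{lem:step} there is $Q\in Mh(\xi)\cap P$ such that $\xi$ is $W^Q$-open. By (\ref{eq:good}), $\xi$ is also $W^Q$-good. So IH gives $\xi\in W_{o(Q)+1}\subset X$, a contradiction.
\end{proof}

\begin{lemma}\label{lem:closure}
Let $b=\K\cdot e$ with $e\geq2$ and $sc(b)=\emptyset$. If $P\in Mh(\psi_\K(b))$, then $\cH_b(\emptyset)\subset\Veb(W^P\cup\{\K\})$. In particular $\psi_\Omega(b)$ is well-ordered.
\end{lemma}
\begin{proof}
Put $X=W^P$. The set $C=\Veb(X\cup\{\K\})$ is well-ordered by Lemma~\ref{lem:incr}. We show by induction on $a\in C\cap b$ that $X$ contains every term $\eta=\psi_\pi^T(a)$ with $\pi\in X\cup\{\K\}$ and $T\subset X$. This gives the first claim, and the second follows by Proposition~\ref{prp:psi}.5.

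By IH we have $\cH_a(X)\subset C$. Since $X$ is closed under supports, Proposition~\ref{prp:psi}.1 shows by induction on length that $E_\pi(\zeta)\subset X$ for all $\zeta\in X$. Hence $S(\eta)\subset X$.

Next we show that $\eta$ is $X$-good. Let $\xi\succeq\eta$, and let $\zeta=\psi_\sigma^U(c)\in Ch_{pd(\xi)}(X)$ with $\zeta\lhd\xi$. By Proposition~\ref{prp:psi}.2 we have $c\leq a$ and
\[
\{c\}\cup U\subset\cH_c(S(\zeta))\subset\cH_a(X)\subset C.
\]
So the labels of all these $\zeta$ lie in the well-ordered set $C\times C$, as required.

\Case{Case 1.} $\pi=w_y\in X$.

Then $S(\eta)\subset X\cap\pi=W_y$. So $\eta$ is $W_y$-good by (\ref{eq:good}). Since $\eta\lhd w_y$, it is not a candidate at $y$. Hence $\eta\in W_y\subset X$.

\Case{Case 2.} $\pi=\K$.

A term $\psi_\K(c)\lhd\eta$ with support in $X$ has $c\in C\cap a$, so it belongs to $X$ by IH. Thus $\eta$ is $X$-open. Let $\tau=\psi_\K(\max\{a,\K\})$. Then $(N-1,\{\tau\})\in R(\psi_\K(b))$ and $S(\tau)\subset X$. So $P\in M_2(Mh(\tau))$, and clearly $Mh(\tau)\subset Mh(\eta)$. Choose $Q\in Mh(\eta)\cap P$ such that $\eta$ is $W^Q$-open. By (\ref{eq:good}) and Lemma~\ref{lem:realize}, $\eta\in W_{o(Q)+1}\subset X$.
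\end{proof}

\subsection{Transfinite induction beyond $\K$}

It remains to find universes in $Mh(\psi_\K(b))$. This is the only place where induction for classes is used.

Let $\cD=\{a\in OT:sc(a)\subset W\}$, a $\Sigma_1$-class. For a formula $G$ put $G^*(a):\equiv\forall b\in\cD\cap a\;G(b)$. Call $G$ \emph{progressive} if $G^*(a)$ implies $G(a)$ for all $a\in\cD$.

For $k\geq3$, let $\cF_k\subset\Pi_k$ be the class of formulas equivalent to some $\forall i\in\omega\,\phi$ with $\phi\in\Sigma_{k-1}$. It is closed under $\land$, $\lor$, universal number quantifiers and $G\mapsto G^*$. Negations of $\cF_k$-formulas lie in $\cF_{k+1}$. The formula
\[
F(a):\equiv\ a<\K\ \lor\ mh_{N-1}(\psi_\K(a))
\]
belongs to $\cF_N$.

\begin{lemma}\label{lem:prog}
$F^*(a)$ implies $F^*(a+\K)$. In particular $F$ is progressive.
\end{lemma}
\begin{proof}
Let $\K\leq b<a+\K$. The members of $R(\psi_\K(b))$ are $(N-1,\emptyset)$ and the pairs $(N-1,\{\psi_\K(c)\})$ with $\K\leq c$ and $c+\K\leq b$. The condition for the first holds by reflection. For the others, suppose that $S(\psi_\K(c))=sc(c)\subset W$. Then $c\in\cD\cap a$, so $mh_{N-1}(\psi_\K(c))$ is a true $\Pi_N$-sentence. It can be reflected to a universe together with any true $\Pi_{N-1}$-sentence.
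\end{proof}

\begin{cor}[in $\mathsf{ZF}$]
$OT$ is well-ordered.
\end{cor}
\begin{proof}
In $\mathsf{ZF}$ the class $\cD$ is a well-ordered set, so $F$ holds on all of it. By reflection and Lemma~\ref{lem:closure}, $\cH_b(\emptyset)\subset\cD$ for every $b$ as in that lemma. Such $b$ are cofinal in $OT$. Hence $\cD=OT$.
\end{proof}

Let $\Th^-$ be $\KP\Pi_N^-$, extended by $\Sigma_{m-1}\Ind$ if $m\geq N$, and by $\Pi_l\Ind_\omega$ if $l>m$.

\begin{lemma}\label{lem:TI}
For each $\alpha<\delta$, the theory $\Th^-$ proves $F^*(\omega_{m-N+1}(\K\cdot\alpha))$.
\end{lemma}
\begin{proof}
We first make three observations for $m\geq N$.

(i) \emph{Induction for $\cF_m$-formulas holds along every well-ordered set.} Let the formula be $\forall i\in\omega\,\phi(a,i)$, and let $r$ be the rank function. The map $(a,i)\mapsto\omega\cdot r(a)+i$ is an injective set function. Apply $\Sigma_{m-1}\Ind$ to the formula saying that $x$ is outside its range or is the image of a pair satisfying $\phi$. In particular we have $\cF_m$-induction along $\omega$. We also have it along $\cD\cap\K$, since each proper initial segment of this class is an initial segment of some $\Veb(W_x)$.

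(ii) \emph{Gentzen's jump.} Let $G\in\cF_k$ be progressive, where $N\leq k\leq m$. Put
\[
J_G(e):\equiv\forall a\in\cD\,\bigl(G^*(a)\to G^*(a+\omega^e)\bigr).
\]
Then $J_G\in\cF_{k+1}$, and $J_G(0)$ holds. For $e>0$, each $b\in\cD$ below $a+\omega^e$ is below $a+\omega^{e'}\cdot j$ for some $e'\in\cD\cap e$ and $j<\omega$. Induction on $j$ shows that $J_G$ is progressive. Consequently, if all progressive $\cF_{k+1}$-formulas hold on $\cD\cap e$, where $e\in\cD$, then all progressive $\cF_k$-formulas hold on $\cD\cap\omega^e$.

(iii) \emph{If $G\in\cF_m$ is progressive, then the $\Pi_{m+1}$-formula $J_G(\K\cdot\alpha)$ is progressive in $\alpha<\varepsilon_0$.} Note that $\omega^{\K\cdot\alpha}=\K^\alpha$. The cases of zero and limits are immediate. For the successor step, assume $J_G(\K\cdot\alpha)$, $a\in\cD$ and $G^*(a)$. If $c\leq\K$ and $b\in\cD$ satisfies $a\leq b<a+\K^\alpha\cdot c$, then $b<a+\K^\alpha\cdot(c'+1)$ for some $c'\in\cD\cap c$. So (i) and $J_G(\K\cdot\alpha)$ give $G^*(a+\K^\alpha\cdot(c+1))$ by induction on $c\in\cD\cap\K$. Hence $G^*(a+\K^{\alpha+1})$.

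Next, for all $m\geq N-1$, the theory $\Th^-$ proves transfinite induction for $\Pi_{m+1}$-formulas up to each fixed $\alpha<\delta$. If $l=m$, then $\alpha$ is finite and there is nothing to prove. If $l>m$, use the arguments of (ii) and (iii) for the notations below $\varepsilon_0$, with $\omega$ in place of $\K$ and $\Pi_k$ in place of $\cF_k$. They give $\Pi_l$-induction up to each $\omega^j$. After $l-m-1$ jumps they give $\Pi_{m+1}$-induction up to each $\omega_{l-m-1}(\omega^j)$, and these ordinals are cofinal in $\delta$.

Suppose now that $m=N-1$. The $\Pi_{m+1}$-formula $F^*(\K\cdot\alpha)$ is progressive in $\alpha$ by Lemma~\ref{lem:prog}, and we are done.

Suppose that $m\geq N$. By (iii), every progressive $\cF_m$-formula holds on $\cD\cap\K^\alpha$. After $m-N$ applications of (ii), every progressive $\cF_N$-formula holds on $\cD$ below $\omega_{m-N}(\K^\alpha)=\omega_{m-N+1}(\K\cdot\alpha)$. Apply this to $F$.
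\end{proof}

\begin{theorem}\label{thm:lower}
For each $\beta<\psi_\Omega(\Lambda)$, the theory $\Th^-$ proves that $OT\cap\beta$ is well-ordered. Hence $|\Th^-|\geq\psi_\Omega(\Lambda)$.
\end{theorem}
\begin{proof}
The terms $b=\omega_{m-N+1}(\K\cdot\alpha)$ with $2\leq\alpha<\delta$ are cofinal in $\Lambda$. By Proposition~\ref{prp:psi}.5, $\beta<\psi_\Omega(b)$ for one of them. Lemmas~\ref{lem:prog} and~\ref{lem:TI} give $F(b)$. Reflecting this $\Pi_N$-sentence yields a universe in $Mh(\psi_\K(b))$, and Lemma~\ref{lem:closure} applies.

It follows that $\Th^-\vdash\theta^\Omega$, where $\theta$ is the $\Sigma_1$-sentence saying that the computable order $OT\cap\beta$ is isomorphic to an ordinal. This sentence fails in $L_\beta$.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:main} and~\ref{thm:two} and Corollary~\ref{cor:full}]
Theorems~\ref{thm:upper} and~\ref{thm:lower} show that every theory between $\Th^-$ and $\KP\Pi_N^-+\Pi_m\Ind+\Pi_l\Ind_\omega$ has the ordinal $\psi_\Omega(\Lambda)$. Since $\Sigma_{m-1}\subset\Pi_m$, this gives Theorem~\ref{thm:two}.

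For $l=m$ we have $\Lambda=\omega_{m-N+1}(\K\cdot\omega)=\omega_{m-N+2}(\K+1)$. This gives Theorem~\ref{thm:main} for $m\geq N-1$. For $l=m=N-1$ the theory $\Th^-$ is $\KP\Pi_N^-$ itself, so the smaller values of $m$ are covered as well.

Corollary~\ref{cor:full} follows by taking unions of theories, using Proposition~\ref{prp:psi}.5.
\end{proof}

\end{document}
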